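\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}
\begin{document}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}[Lemma]{Theorem}
\newenvironment{Proof}{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\medskip}

\begin{center}
{\Large\bf The Integrated BBGKY Hierarchy for Hard\medskip\\
Spheres by Decoupling the Dynamics\bigskip}\\
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\it A note on earlier work}: The expansion of hard sphere
correlation functions in collision histories is delicate, because the
collision operator evaluates on a hypersurface a function which is defined
only almost everywhere. Spohn [S] proved the expansion for data which are
continuous along trajectories and reached measurable data by approximation.
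Illner and Pulvirenti [IP] work under the same continuity assumption, by means
of the special flow representation. Other treatments are [U] and [GST].
Simonella [Si] needs no continuity and obtains a pointwise statement. He
integrates out one particle at a time and exhibits cancellations between
histories. The simplest proof known to us is the one of Pulvirenti and
Simonella [PS]. They rewrite the series through the Jacobian and the
many-valued inverse of the map from a history to its end point, verify it for
empirical measures using the semigroup property, and then average.\smallskip\\
{[S]} H. Spohn, On the integrated form of the BBGKY hierarchy for hard
spheres (1985), arXiv:math-ph/0605068.\smallskip\\
{[IP]} R. Illner and M. Pulvirenti, A derivation of the BBGKY-hierarchy for
hard sphere particle systems, Transport Theory Stat. Phys. \textbf{16},
997--1012 (1987).\smallskip\\
{[U]} K. Uchiyama, Derivation of the Boltzmann equation from particle
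dynamics, Hiroshima Math. J. \textbf{18}, 245--297 (1988).\smallskip\\
{[GST]} I. Gallagher, L. Saint-Raymond, and B. Texier, From Newton to
Boltzmann: Hard Spheres and Short-Range Potentials,
arXiv:1208.5753.\smallskip\\
{[Si]} S. Simonella, Evolution of correlation functions in the hard sphere
dynamics, J. Stat. Phys. \textbf{155}, 1191--1221 (2014).\smallskip\\
{[PS]} M. Pulvirenti and S. Simonella, On the evolution of the empirical
measure for the hard-sphere dynamics, Bull. Inst. Math. Acad. Sinica (N.S.)
\textbf{10}, 171--204 (2015).\smallskip\\
\rule{\textwidth}{1pt}\bigskip

\noindent We give a short proof of the expansion underlying Lanford's theorem
\cite{L}, in the full generality of [S], Theorem 11 and its Corollary. We fix
one trajectory of $n$ spheres and let the remaining spheres follow their own
dynamics, passing through the first $n$. Along this decoupled motion the time
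evolved density is a step function. It drops to zero when the two groups begin
to overlap, and it leaves zero when they separate. Integrated over the second
group, these jumps are the collision operator. The hierarchy thus holds at
{\it every} point where the dynamics is defined, and it can be iterated by
plain substitution. There is no approximation of the data, no estimate on
repeated collisions, and no cancellation between histories. The only Jacobian
is that of a straight line crossing a sphere.

Several ingredients have precedents. The collision term appears as a flux
through spheres in Cercignani's formal derivation \cite{C}, and the formalism
of binary collision operators \cite{E} differentiates the overlap function
along free motion. In [S] one also sums over the collisions between two
groups, but along the true motion; the groups are moved separately there only
as long as they do not meet. Lemma \ref{flux} below is the standard flux
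formula behind the special flow representation, adapted to a moving obstacle.
Lemmas \ref{version} and \ref{null} deal with null sets and have counterparts
in [Si] and [U]. All three lemmas are proved here. The one result on hard
spheres which we quote is the existence of the dynamics.

The spheres have diameter $a$ and unit mass. They move in a bounded region
$\Lambda\subset\mathbb R^3$ whose boundary satisfies the conditions of
Alexander \cite{A}, pp.\ 13--14. With $x=(x_1,\ldots,x_n)$ and
$x_j=(q_j,p_j)$, the phase space is
\begin{equation}\label{phase}
\Gamma_n=\big\{x\in(\Lambda\times\mathbb R^3)^n\,\big|\,
\mathrm{dist}(q_j,\partial\Lambda)\ge a/2,\ |q_j-q_k|\ge a
\mbox{ for } j\ne k\big\}.
\end{equation}
It is empty for large $n$. A case of equality in (\ref{phase}) is a
{\it contact}. The contact $q_k=q_j+a\omega$, $\omega\in S^2$, is incoming,
grazing, or outgoing according as $\omega\cdot(p_k-p_j)$ is negative, zero, or
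positive, and likewise at the wall.

A motion in $\Gamma_n$ on a time interval is {\it regular} if the following
holds. Contacts occur at finitely many times in each bounded part of the
interval, and between these collision times the particles fly freely. No
particle has two contacts at once, and no contact is grazing or at a point of
the wall without normal. At a collision the momenta change by specular
reflection at the wall, and for a pair by
\begin{equation}
p_j'=p_j+\omega[\omega\cdot(p_k-p_j)]\,,\qquad
p_k'=p_k-\omega[\omega\cdot(p_k-p_j)]\,.
\end{equation}
We write $x(s\pm)$ for the one-sided limits and put $x(s)=x(s+)$. A
{\it trajectory} is a regular motion defined for all times, and $\Gamma_n^*$
is the set of all states $x(s\pm)$ on trajectories. The contacts of such a
state are either all incoming or all outgoing.\footnote{Admitting states with
contacts of both kinds would add only a null set of starting points and of
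collision histories below. The proof also reads the same if trajectories with
two simultaneous collisions are discarded.} For $x\in\Gamma_n^*$ let
$T_{s\pm}x$ be the state at time $s\pm$ on the trajectory which passes through
$x$ at time $0$, and let $T_s=T_{s+}$. Then $T_sT_r=T_{s+r}$.

Alexander's theorem (\cite{A}, pp.\ 18--29, restated in [Si], Proposition 1)
says that {\it $\Gamma_n^*$ is a Borel set of full Lebesgue measure in
$\Gamma_n$, and the $T_s$ are Borel maps which preserve Lebesgue measure.} By
right continuity $T_sx$ is jointly Borel in $(s,x)$. The states with a contact
form a null set, since a trajectory visits them only at isolated times. We
shall often use uniqueness of the motion in the following form.
\begin{enumerate}
\item[(R)] Let $z(\cdot)$ be a regular motion on $J=(u,v)$. If one of the
states $z(u+)$, $z(v-)$, $z(s\pm)$ with $s\in J$, lies in $\Gamma_n^*$, then
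$z(\cdot)$ agrees on $J$ with the trajectory passing through that state at
that time.
\end{enumerate}
Indeed, the reflection laws are invertible, so that a state determines the
motion in both directions of time. At the end points, note that $z(v-)$ has no
outgoing and $z(u+)$ no incoming contact, so each is the limit of its
trajectory from the correct side.

The initial state is a signed measure on $\bigcup_N\Gamma_N$, given on
$\Gamma_N$ by $f_N(z)\,dz/N!$. We say that $f=(f_N)$ belongs to $\mathcal C$
if\smallskip\\
(i) \quad $f_N$ is measurable and symmetric in the particles,\\
(ii) \quad $|f_N(z)|\le Me^{-\beta E(z)}$ for some $M,\beta>0$, where
$E(z)=\frac12\sum_j|p_j|^2$.\smallskip\\
Since only finitely many $N$ occur, this is the class $\mathcal C$ of [S]. We
extend $f_N$ by zero outside $\Gamma_N$. The density at time $s$ is
\begin{equation}\label{liouville}
f_N(z,s)=f_N(T_{-s}z)\quad\mbox{for } z\in\Gamma_N^*\,,\qquad
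f_N(z,s)=0\quad\mbox{otherwise}.
\end{equation}
It is symmetric and obeys (ii). Along any trajectory $z(\cdot)$, the value
$f_N(z(s\pm),s)$ depends neither on $s$ nor on the sign. The correlation
functions are
\begin{equation}\label{rho}
\rho_n(x,s)=\sum_{\ell\ge0}\frac1{\ell!}\int_{\Gamma_\ell}dy\,
f_{n+\ell}(x,y,s)\,,
\end{equation}
and $|\rho_n(x,s)|\le M'e^{-\beta E(x)}$. The initial correlation functions
$\rho_n$ are formed in the same way from $f$. They agree with
$\rho_n(\cdot,0)$ almost everywhere.

Up to Proposition \ref{series} all identities are meant pointwise, for the
following version of $f$.

\begin{Lemma}\label{version}
Every $f\in\mathcal C$ has a Borel version in $\mathcal C$ for which
$\rho_n(\cdot,s)$ vanishes outside $\Gamma_n^*$, for all $n\ge1$ and all $s$.
\end{Lemma}
\begin{Proof}
Consider the $z\in\Gamma_N^*$ such that, for some rational $r$ and some
nonempty set $I$ of labels, the subconfiguration $(T_rz)_I$ is not in
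$\Gamma_{|I|}^*$. They form a null set, by Fubini's theorem and the invariance
of Lebesgue measure. We set $f_N=0$ on a symmetric Borel null set which
contains them and outside of which $f_N$ is Borel.

Suppose now that $f_N(w,s)\ne0$, and let $z=T_{-s}w$. Then $w=T_{s\pm}z$ for
one of the signs. On that side of $s$ the particles fly freely for a while,
and at a rational time during this flight every subconfiguration lies in
$\Gamma_{|I|}^*$. By (R), $w_I\in\Gamma_{|I|}^*$. Hence the integrands in
(\ref{rho}) vanish if $x\notin\Gamma_n^*$.
\end{Proof}

We turn to the decoupled motion. Fix $t>0$, $\ell\ge1$, and a trajectory
$x(\cdot)$ of the particles $1,\ldots,n$. For a state $y\in\Gamma_\ell^*$ of
the particles $n+1,\ldots,n+\ell$ we put
\begin{equation}\label{decoupled}
z(s)=(x(s),T_sy)\,.
\end{equation}
Each group has its own collisions, including those with the wall, but the two
groups ignore each other and may overlap. A contact between $j\le n$ and $k>n$
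is called a {\it cross contact}. For such a pair let
\begin{eqnarray}
\Sigma_{jk}^\pm&=&\big\{(s,w)\in(0,t)\times\Gamma_\ell\,\big|\,
(x(s\pm),w)\in\Gamma_{n+\ell}^*\,,\nonumber\\
&&\quad q_k=q_j(s)+a\omega\mbox{ with }\omega\in S^2,\
\pm\,\omega\cdot(p_k-p_j(s\pm))>0\big\}.
\end{eqnarray}
As coordinates on $\Sigma_{jk}^\pm$ we take $s,\omega,p_k$, and the states
$\hat w$ of the other $\ell-1$ particles of $w$. The flux measure is
\begin{equation}\label{sigma}
d\sigma=a^2\,|\omega\cdot(p_k-p_j(s\pm))|\,ds\,d\omega\,dp_k\,d\hat w\,.
\end{equation}

\begin{Lemma}\label{flux}
For either sign, and for every Borel function $g\ge0$ which vanishes outside
$\Sigma_{jk}^\pm$,
\begin{equation}\label{fluxformula}
\int_{\Gamma_\ell^*}dy\sum_{0<s<t}g(s,T_{s\pm}y)=\int g\,d\sigma\,.
\end{equation}
\end{Lemma}
\begin{Proof}
We treat the lower sign. For rational $r$ let $\Sigma_r$ be the set of
$(s,w)\in\Sigma_{jk}^-$ such that $r<s$ and the trajectory passing through
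$(x(s-),w)$ at time $s$ has no collision during $[r,s)$. These countably many
Borel sets cover $\Sigma_{jk}^-$. It therefore suffices to take for $g$ the
indicator function of a Borel set $A\subset\Sigma_r$.

Let $(s,w)\in\Sigma_r$. By (R), the first $n$ particles of that trajectory
follow $x(\cdot)$ during $[r,s)$. So its state at time $r$ is
$(x(r),\Phi(s,w))$, where $\Phi(s,w)$ arises from $w$ by free flight. The map
$\Phi$ is one-to-one on $\Sigma_r$, because $s$ is the first collision time
after $r$. It leaves the momenta unchanged, shears $\hat w$, and puts particle
$k$ at
\[
q_j(r)+a\omega+(r-s)(p_k-p_j(r))\,.
\]
Its Jacobian is thus $a^2|\omega\cdot(p_k-p_j(r))|$, and $\Phi(A)$ has
Lebesgue measure $\sigma(A)$.

For $y\in\Gamma_\ell^*$, again by (R), $T_{s-}y=w$ if and only if
$T_ry=\Phi(s,w)$. Hence the sum in (\ref{fluxformula}) is $1$ if
$T_ry\in\Phi(A)$, and $0$ otherwise. Since $T_r$ preserves Lebesgue measure,
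its integral is $\sigma(A)$. For the upper sign take $r>s$ and replace $[r,s)$
by $(s,r]$.
\end{Proof}

For $x\in\Gamma_n^*$ the collision operator is
\begin{equation}\label{C}
(C\rho_{n+1}(s))(x)=a^2\sum_{j=1}^n\int dp\int_{\Omega_j(x,p)}d\omega\,
\omega\cdot(p-p_j)\,\rho_{n+1}(x,q_j+a\omega,p,s)\,,
\end{equation}
where $\Omega_j(x,p)$ is the set of $\omega\in S^2$ with
$(x,q_j+a\omega,p)\in\Gamma_{n+1}^*$.

\begin{Proposition}\label{hierarchy}
For the version of Lemma \ref{version}, for every $t>0$ and every
$x\in\Gamma_n^*$,
\begin{equation}\label{bbgky}
\rho_n(x,t)=\rho_n(T_{-t}x,0)+\int_0^tds\,(C\rho_{n+1}(s))(T_{s-t}x)\,.
\end{equation}
\end{Proposition}
\begin{Proof}
Let $x(s)=T_{s-t}x$. Fix $\ell\ge1$, write $f$ for $f_{n+\ell}$, and consider
the decoupled motion (\ref{decoupled}). Omitting a null set of $y$, we may
assume that at the times $0$ and $t$ no particle of the second group has a
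contact of any kind.

Let $U$ be the open set of times at which $|q_j-q_k|>a$ for all $j\le n<k$.
The positions are piecewise linear, so only finitely many components $J=(u,v)$
of $U$ meet $[0,t]$. On each of them $z(\cdot)$ is a regular motion of
$n+\ell$ spheres. By (R), either it is part of a trajectory, or none of its
states, including $z(u+)$ and $z(v-)$, lies in $\Gamma_{n+\ell}^*$. In both
cases $f(z(s\pm),s)$ is constant on $J$, and the constant equals $f(z(u+),u)$
and $f(z(v-),v)$. If $0$ or $t$ is not in $U$, the groups overlap at that time
and $f$ vanishes there. Therefore
\begin{equation}\label{jumps}
f(x,T_ty,t)-f(x(0),y,0)=\sum_{0<u<t}f(z(u+),u)-\sum_{0<v<t}f(z(v-),v)\,,
\end{equation}
where $u$ runs through the left and $v$ through the right end points of the
components.

Only states in $\Gamma_{n+\ell}^*$ contribute to these sums. If
$z(s+)\in\Gamma_{n+\ell}^*$, then $s$ is a left end point exactly when $z(s+)$
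has an outgoing cross contact. The same holds for $z(s-)$, right end points,
and incoming cross contacts. Let $\nu$ be the number of cross contacts of
$(x(s\pm),w)$, and put $g_{jk}^\pm(s,w)=f(x(s\pm),w,s)/\nu$ on
$\Sigma_{jk}^\pm$ and zero elsewhere. Then the right side of (\ref{jumps}) is
\[
\sum_{j\le n<k}\ \sum_{0<s<t}
\big(g_{jk}^+(s,T_{s+}y)-g_{jk}^-(s,T_{s-}y)\big)\,.
\]
We have $\nu=1$ $\sigma$-almost everywhere on $\Sigma_{jk}^\pm$, since a
second cross contact involves a particle of $\hat w$ and confines its position
to a finite union of spheres.

Now integrate (\ref{jumps}) over $y$. On the left use the invariance of $dy$
under $T_t$. On the right use Lemma \ref{flux}, which applies to the signed
functions $g_{jk}^\pm$ because they are $\sigma$-integrable by (ii). The two
signs remove the absolute value in (\ref{sigma}), and by symmetry the $\ell$
values of $k$ contribute equally. As $x(s-)=x(s)$ for all but finitely many
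$s$, we get
\begin{eqnarray*}
\lefteqn{\int dy\,f(x,y,t)-\int dy\,f(x(0),y,0)}\\
&=&\ell\,a^2\sum_{j=1}^n\int_0^tds\int dp\int_{S^2}d\omega\,
\omega\cdot(p-p_j(s))\int d\hat w\,f(x(s),q_j(s)+a\omega,p,\hat w,s)\,.
\end{eqnarray*}
For $\ell=0$ the corresponding difference vanishes by (\ref{liouville}).
Dividing by $\ell!$ and summing over $\ell$ gives (\ref{bbgky}) with $\omega$
ranging over $S^2$. By Lemma \ref{version} only $\omega\in\Omega_j(x(s),p)$
contribute.
\end{Proof}

The iterates of (\ref{bbgky}) are indexed by the {\it collision histories} of
[S]. Given $x\in\Gamma_n^*$ and $t>0$, a history $\delta$ consists of
\begin{enumerate}
\item[(a)] an integer $m=m(\delta)\ge0$ and times
$t=t_0\ge t_1\ge\ldots\ge t_m\ge0$,
\item[(b)] labels $j_k\in\{1,\ldots,n+k-1\}$, $k=1,\ldots,m$,
\item[(c)] momenta $\hat p_k\in\mathbb R^3$ and directions
$\hat\omega_k\in S^2$, $k=1,\ldots,m$.
\end{enumerate}
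Start from $x$ at time $t$. For $k=1,\ldots,m$ apply $T_{t_k-t_{k-1}}$ to the
particles present, and then add a particle at $q_{j_k}(t_k)+a\hat\omega_k$
with momentum $\hat p_k$. The enlarged state is required to lie in
$\Gamma_{n+k}^*$. Finally apply $T_{-t_m}$, and call the resulting end point
$Y(x,\delta)\in\Gamma_{n+m}^*$. Let $H(x,t)$ be the set of histories which
meet these requirements; it is empty for $x\notin\Gamma_n^*$. It carries the
measure $d\delta$, which is counting measure in $m,j_1,\ldots,j_m$ and
Lebesgue or surface measure in the other variables. The weight of a history is
\begin{equation}
W(x,\delta)=\prod_{k=1}^ma^2\,\hat\omega_k\cdot(\hat p_k-p_{j_k}(t_k))\,.
\end{equation}

\begin{Proposition}\label{series}
For the version of Lemma \ref{version}, for every $t>0$ and every
$x\in\Gamma_n^*$,
\begin{equation}\label{pointwise}
\rho_n(x,t)=\int_{H(x,t)}d\delta\,W(x,\delta)\,
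\rho_{n+m(\delta)}(Y(x,\delta),0)\,.
\end{equation}
The integrand is absolutely integrable, even jointly in $x$ and $\delta$.
\end{Proposition}
\begin{Proof}
The operator (\ref{C}) evaluates $\rho_{n+1}(s)$ only on $\Gamma_{n+1}^*$, and
there (\ref{bbgky}) holds at every point. So we may substitute (\ref{bbgky})
into itself. This stops after finitely many steps, because $\Gamma_N$ is empty
for large $N$, and it yields (\ref{pointwise}) as a sum of iterated integrals.
After $m$ additions the energy is $E=E(x)+\frac12\sum_{k\le m}|\hat p_k|^2$,
and all momenta met so far are at most $\sqrt{2E}$ in modulus. Every integrand
with $m$ additions is therefore bounded by
$M'(2a^2\sqrt{2E})^me^{-\beta E}$. This bound is integrable over the momenta,
and the other variables have bounded range. Fubini's theorem applies.
\end{Proof}

It remains to free (\ref{pointwise}) from the choice of version.

\begin{Lemma}\label{null}
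For every null set $B\subset\Gamma_{n+m}$ there is a null set
$B'\subset\Gamma_n$ with the following property. If $t>0$, $x\in\Gamma_n^*$,
and $T_{-t}x\notin B'$, then the histories in $H(x,t)$ with $m$ additions and
end point in $B$ have $d\delta$-measure zero.
\end{Lemma}
\begin{Proof}
We may take all null sets to be Borel. We use induction on $m$, for all $n$ at
once. For $m=0$ take $B'=B$. For $m\ge1$ a history consists of a first
addition, which produces a state $x'\in\Gamma_{n+1}^*$ at time $t_1$, followed
by a history in $H(x',t_1)$ with $m-1$ additions. Let $B_1\subset\Gamma_{n+1}$
be the null set which the induction hypothesis provides for the latter. By
Fubini's theorem it suffices to show that $T_{-t_1}x'\notin B_1$ for almost
every first addition.

Call $(x_0,y)\in\Gamma_n^*\times\Gamma_1^*$ bad if, for some rational $r$, the
state $(T_rx_0,T_ry)$ lies in $\Gamma_{n+1}^*$ and is mapped into $B_1$ by the
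$(n+1)$-particle flow $T_{-r}$. All three flows preserve Lebesgue measure, so
the bad pairs form a null set. Let $B'$ be the null set of those $x_0$ for
which the bad $y$ have positive measure.

Suppose that $x_0=T_{-t}x\notin B'$. We use Lemma \ref{flux} with $\ell=1$,
$x(s)=T_sx_0$, and the indicator function of
\[
A^\pm=\big\{(s,w)\in\Sigma_{j,n+1}^\pm\,\big|\,T_{-s}(x(s\pm),w)\in B_1\big\}.
\]
If $(s,T_{s\pm}y)\in A^\pm$, then for a short time on the corresponding side
of $s$ the decoupled motion agrees with a trajectory whose state at time $0$
is in $B_1$. Choosing a rational time there, we see that $(x_0,y)$ is bad. So
the left side of (\ref{fluxformula}) vanishes, and $\sigma(A^\pm)=0$. The
density in (\ref{sigma}) is strictly positive on $\Sigma_{j,n+1}^\pm$, hence
$A^\pm$ is null for $ds\,d\omega\,dp_{n+1}$. Apart from the finitely many
collision times of $x(\cdot)$, the points of $A^+\cup A^-$ are exactly the
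first additions with $j_1=j$ and $T_{-t_1}x'\in B_1$.
\end{Proof}

\begin{Theorem}\label{main}
Let the initial signed measure have a density $f\in\mathcal C$, with
correlation functions $\rho_n$ initially and $\rho_n(\cdot,t)$ at time $t>0$.
Then for every $n\ge1$ and every Borel set $\Delta\subset\Gamma_n$,
\begin{equation}\label{integrated}
\int_\Delta dx\,\rho_n(x,t)=\int_\Delta dx\int_{H(x,t)}d\delta\,W(x,\delta)\,
\rho_{n+m(\delta)}(Y(x,\delta))\,.
\end{equation}
The integrals converge absolutely, and neither side depends on the versions
chosen for the correlation functions.
\end{Theorem}

\begin{Corollary}\label{ae}
For $f\in\mathcal C$, $t>0$, and any versions of the correlation functions,
\begin{equation}\label{almost}
\rho_n(x,t)=\int_{H(x,t)}d\delta\,W(x,\delta)\,
\rho_{n+m(\delta)}(Y(x,\delta))
\end{equation}
for almost every $x\in\Gamma_n$.
\end{Corollary}
\begin{Proof}
We prove both statements together. A change of $f$ on a null set changes the
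correlation functions, at any given time, only on a null set. So arbitrary
versions of $\rho_n(\cdot,t)$ and $\rho_{n+m}$ differ only on null sets from
the functions $\rho_n(\cdot,t)$ and $\rho_{n+m}(\cdot,0)$ of Proposition
\ref{series}. By Lemma \ref{null} and the invariance of Lebesgue measure under
$T_{-t}$, the integrands in (\ref{pointwise}) and (\ref{almost}) then agree
outside a set of $dx\,d\delta$-measure zero. Thus (\ref{pointwise}) gives
(\ref{almost}), together with absolute integrability and independence of the
versions. Integration over $\Delta$ gives (\ref{integrated}).
\end{Proof}

\end{document}
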